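\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[A stationary majorant for the Boltzmann equation]
{A stationary majorant for the cut-off Boltzmann equation: Well-posedness and scattering at $\gamma=2-N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Jiang stated that the cut-off Boltzmann equation with $\gamma=2-N$, $N=2,3$, is globally well-posed and scatters for data small in $L^N_{x,v}$. We show that this statement is false as it stands, because the solution map is discontinuous in $L^N_{x,v}$. We give one short proof of two corrected forms of it: for the gain-only equation with arbitrary small data, and for the full equation with small non-negative data which also lie in $L^a_{x,v}$ for some $a<(N+1)/2$. Both require a weighted form of Grad's cut-off, satisfied by every bounded angular kernel. The proof bounds the solution by a single freely transported function. It uses neither the inhomogeneous Strichartz estimates nor the Kaniel--Shinbrot iteration, and the only quoted result is the Hardy--Littlewood--Sobolev inequality.
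\end{abstract}

\maketitle

\section{Introduction and Results}

The Strichartz estimates for free transport go back to Castella and Perthame~\cite{CP96}, and Ars\'enio~\cite{Ars11} brought them to the Boltzmann equation. For the kinetic exponent $\gamma=2-N$, $N=2,3$, He and Jiang~\cite[Theorem 1.1]{HJ17} stated that every datum small in $L^N_{x,v}$ has a unique global mild solution, which scatters and depends on the datum in a Lipschitz way. As they later pointed out in~\cite{HJ23}, their proof applies an estimate for the loss term outside its range, and so concerns only the equation without that term.

The full equation was then solved for non-negative data under an additional hypothesis, by Chen, Denlinger and Pavlovi\'c~\cite{CDP21} for $N=2$ and in~\cite{HJ23} for $N=3$. Both papers solve the gain-only equation, propagate the additional norm, and use the result to start the Kaniel--Shinbrot iteration~\cite{KS78}. The upper and lower limits must then be shown to agree, and uniqueness needs a further argument. The recent paper of Chou, He, Jiang and Spector~\cite{CHJS26} follows this plan for $\gamma<-1$. It also shows that the convolution inequality of Alonso, Carneiro and Gamba~\cite{ACG10}, on which~\cite{HJ17,HJ23} rest, needs more than Grad's cut-off.

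We do not prove \cite[Theorem 1.1]{HJ17} as printed, since it is false (Theorem~\ref{T:3}). We prove its gain-only form and a corrected form for the full equation (Theorems~\ref{T:1} and~\ref{T:2}), by one argument which replaces all the steps just listed.

We first fix the notation. For $N=2,3$ and $\lambda\in\{0,1\}$ consider
\begin{equation}\label{E:Cauchy}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-\lambda f\,\nu(f),\qquad f(0)=f_0,
\end{equation}
in $(0,\infty)\times\R^N\times\R^N$. This is the Boltzmann equation if $\lambda=1$ and the gain-only equation if $\lambda=0$. Here
\[
Q^+(f,g)(v)=\iint f(v')g(v_*')B\,d\omega\,dv_*,\qquad
\nu(g)(v)=\iint g(v_*)B\,d\omega\,dv_*,
\]
where $v_*\in\R^N$, $\omega\in S^{N-1}$, $u=v-v_*$, $v'=v-(u\cdot\omega)\omega$, $v_*'=v_*+(u\cdot\omega)\omega$, and
\[
B=|u|^{2-N}b(\cos\theta),\qquad b\geq0,\qquad \cos\theta=|u\cdot\omega|/|u|,\qquad 0\le\theta\le\pi/2.
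\]
Our cut-off assumption is
\begin{equation}\label{D:cutoff}
\int_{S^{N-1}}\frac{b(\cos\theta)}{(\cos\theta\sin\theta)^{\kappa}}\,d\omega<\infty
\quad\text{for some }\kappa\text{ with }1-\frac1N<\kappa<1.
\end{equation}
A bounded $b$ satisfies it for every such $\kappa$. Grad's assumption is the same integral with $\kappa=0$.

Write $U(t)F(x,v)=F(x-tv,v)$ and $f^\#(t)=U(-t)f(t)$, and let $\|\cdot\|_a$ be the norm of $L^a=L^a_{x,v}$. A \emph{mild solution} is a measurable $f$ such that, for almost every $(x,v)$,
\[
f^\#(t)=f_0+\int_0^t\big(Q^+(f,f)-\lambda f\nu(f)\big)^\#(s)\,ds\qquad\text{for all }t\ge0,
\]
the gain and loss integrals each converging absolutely. It \emph{scatters} in $L^a$ if $\|f(t)-U(t)f_+\|_a\to0$ as $t\to\infty$ for some $f_+\in L^a$. Finally, for $1<a<q<\infty$ put
\begin{equation}\label{D:X}
X^{a,q}=L^q([0,\infty);L^r_xL^p_v),\qquad \frac1p=\frac1a+\frac1{Nq},\qquad\frac1r=\frac1a-\frac1{Nq}.
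\end{equation}
The spaces in \cite[Theorem 1.1]{HJ17} are exactly the $X^{N,q}$ with $N<q<\infty$.

\begin{thm}\label{T:1}
Let $\lambda=0$ and assume~\eqref{D:cutoff}. There is $R>0$ such that for every $f_0$ with $\|f_0\|_N<R$, problem~\eqref{E:Cauchy} has a unique mild solution satisfying
\begin{equation}\label{E:class}
f\in C([0,\infty);L^N)\cap X^{N,q}\qquad\text{for all }N<q<\infty.
\end{equation}
Uniqueness already holds among the mild solutions which belong, locally in time, to one space $X^{N,q}$ with
\begin{equation}\label{E:q}
N<q<\min\{2N,(1-\kappa)^{-1}\}.
\end{equation}
The solution scatters in $L^N$ and is non-negative if $f_0$ is. The map $f_0\mapsto f$ is Lipschitz from $L^N$ into $L^\infty_tL^N$ and into every $X^{N,q}$.
\end{thm}

\begin{thm}\label{T:2}
Let $\lambda=1$, assume~\eqref{D:cutoff}, and fix $a$ with
\begin{equation}\label{E:a}
\frac{2N}{N+1}\le a<\frac{N+1}{2}.
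\end{equation}
There is $R>0$ such that for every non-negative $f_0\in L^N\cap L^a$ with $\|f_0\|_N<R$, problem~\eqref{E:Cauchy} has a non-negative mild solution satisfying~\eqref{E:class}. It is the only non-negative mild solution which belongs, locally in time, to some $X^{N,q}$ with $q$ as in~\eqref{E:q}. It scatters in $L^N$ and in $L^a$. The map $f_0\mapsto f$ is continuous from $L^N\cap L^a$ into $L^\infty_tL^N$ and into every $X^{N,q}$, and any two of these solutions satisfy
\[
\sup_{t\ge0}\|f(t)-g(t)\|_a\le2\|f_0-g_0\|_a .
\]
\end{thm}

We add four comments on these theorems.

1. The idea of the proof is as follows. The integral $T(F,G)$ of $Q^+(U(t)F,U(t)G)$ along an entire characteristic is a positive bounded bilinear operator on $L^N$. Hence the time-independent equation
\[
M=|f_0|+T(M,M)
\]
has a small solution. Below $U(t)M$, both equations are solved by the same contraction. The Strichartz bounds are inherited from $U(t)M$, while continuity in time and scattering follow from dominated convergence. In particular the inhomogeneous estimates of Ovcharov~\cite{Ovc11} are not needed.

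2. Bounding the solution along characteristics by a fixed profile is the classical method of Illner and Shinbrot~\cite{IS84} and Hamdache~\cite{Ham85}. There the profile is prescribed, and here it is built from the datum. Dropping the loss term to get an upper bound, and measuring differences in a second norm, are ideas of~\cite{CDP21,HJ23}. Estimates for free solutions are also the starting point of~\cite{CDP21,Nie26}, where they are transferred by superposition rather than by domination. The type of dependence on the data in Theorem~\ref{T:2} appears in the local result \cite[Theorem 1.4]{CHJS26}.

3. The norm $\|f_0\|_a$ need not be small. By interpolation, Theorem~\ref{T:2} covers all small non-negative data of finite mass. For $N=3$ it includes the exponent $a=15/8$ of~\cite{HJ23}. For $N=2$ it needs neither the weight nor the regularity assumed in~\cite{CDP21}. Existence without regularity, but also without uniqueness, was obtained in~\cite{CDP22}.

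4. For bounded $b$ the range~\eqref{E:q} is $N<q<2N$. We do not prove uniqueness in a single space $X^{N,q}$ with $q\geq2N$. The argument of~\cite{HJ17} does not reach these spaces either, since its dual triplet is admissible and non-endpoint only for $q<2N$.

Our last result explains why the original statement has to be changed.

\begin{thm}\label{T:3}
{\rm(i)} In Theorem~\ref{T:2}, let $b\neq0$ and $f_0\neq0$. There are bounded, compactly supported $h_n\ge0$, tending to $0$ in $L^k$ for every $k>(N+1)/2$, such that the solutions with data $f_0+h_n$ converge to $f$ in none of the spaces $X^{N,q}$. Moreover, the solution map is not uniformly continuous from $L^N\cap L^a$ into $X^{N,q}$.

{\rm(ii)} Let $\lambda=0$ and $b=(\cos\theta)^{-\beta}$ with $1/N<\beta<1$. There are non-negative data, arbitrarily small in $L^N$, for which~\eqref{E:Cauchy} has no non-negative mild solution with $f(1)\in L^N$.
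\end{thm}

Three comments are in order.

1. Part (i) with $k=N$ and $b=1$ disproves \cite[Theorem 1.1]{HJ17}. Indeed, our solutions lie in the class~\eqref{E:class} and are as small there as we wish, so the asserted uniqueness would identify them with the solutions asserted to be Lipschitz in $f_0\in L^N$. The Lipschitz claim of \cite[Theorem 1.1]{HJ23} must likewise be weakened. That fast particles can cause ill-posedness through the loss term was found, in Sobolev spaces, by Chen and Holmer~\cite{CH22}; see also~\cite{CSZ24}.

2. By (i), the bound $(N+1)/2$ in~\eqref{E:a} cannot be raised. The kernel in (ii) makes the integral in~\eqref{D:cutoff} finite for all $\kappa<1-\beta$, so the bound $1-1/N$ cannot be lowered in Theorem~\ref{T:1}. The corresponding failure of the convolution inequality in $v$ is in \cite[Remark 2.6]{CHJS26}.

3. We leave both endpoints open. For the full equation we also do not decide whether solutions merely exist for all small data in $L^N$, or under Grad's assumption alone.

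\section{Proof of the Theorems}

We write $A\lesssim A'$ for $A\le CA'$, and $p'$ for the exponent conjugate to $p$. We use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL01}: if $0<\sigma<n$, $1<p_1,p_2<\infty$ and $1/p_1+1/p_2+\sigma/n=2$, then
\begin{equation}\label{E:HLS}
\int_{\R^n}\int_{\R^n}|y-z|^{-\sigma}|F(y)G(z)|\,dy\,dz\lesssim\|F\|_{L^{p_1}}\|G\|_{L^{p_2}}.
\end{equation}
In particular
\begin{equation}\label{E:J}
J(F,G):=\iint|v-v_*|^{2-N}F(v)G(v_*)\,dv\,dv_*\lesssim\|F\|_{L^{p_1}_v}\|G\|_{L^{p_2}_v}
\end{equation}
if $N=3$, $p_1,p_2>1$ and $1/p_1+1/p_2=5/3$. For $N=2$ it holds trivially with $p_1=p_2=1$.

The first two propositions are known, and we prove them to keep the paper self-contained. The first is the homogeneous Strichartz estimate, with its usual proof~\cite{CP96,KT98}.

\begin{prop}\label{P:Str}
If $1<a<q<\infty$, then $\|U(t)F\|_{X^{a,q}}\lesssim\|F\|_a$.
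\end{prop}

\begin{proof}
Replacing $F$ by $|F|^{a/2}$ and $q$ by $2q/a$, we may assume $a=2<q$. Then $1<p<2$ and $r=p'$. The substitution $y=x-tv$ in the $v$ integral and Minkowski's inequality give
\[
\|U(t)g\|_{L^r_xL^p_v}\le|t|^{-N/p}\,\|g(y,(x-y)/t)\|_{L^p_yL^r_x}=|t|^{-2/q}\|g\|_{L^p_xL^r_v}.
\]
Hence, by~\eqref{E:HLS} with $n=1$,
\begin{align*}
\Big\|\int U(-t)G(t)\,dt\Big\|_2^2&=\iint\langle U(t-s)G(s),G(t)\rangle\,ds\,dt\\
&\le\iint\frac{\|G(s)\|_{L^p_xL^r_v}\|G(t)\|_{L^p_xL^r_v}}{|t-s|^{2/q}}\,ds\,dt
\lesssim\|G\|^2_{L^{q'}_tL^p_xL^r_v}.
\end{align*}
This is the dual of the claim.
\end{proof}

The second is the convolution inequality of~\cite{ACG10}. For $N=3$, both the angular condition and the proof below are in \cite[Proposition 2.5]{CHJS26}.

\begin{prop}\label{P:Conv}
Assume~\eqref{D:cutoff}. Let $\xi_i=1/p_i\in(0,1)$ satisfy $\xi_1+\xi_2+\xi_3=1+2/N$ and $\xi_1,\xi_2>(2-\kappa)/N$. Then, for $f_i\ge0$,
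\[
\int Q^+(f_1,f_2)f_3\,dv\lesssim\|f_1\|_{L^{p_1}_v}\|f_2\|_{L^{p_2}_v}\|f_3\|_{L^{p_3}_v}.
\]
\end{prop}

\begin{proof}
Let $d\mu=|u|^{2-N}d\omega\,dv_*\,dv$. For fixed $\omega$, the involution $(v,v_*)\mapsto(v',v_*')$ preserves Lebesgue measure, $|u|$ and $\theta$. So the left side equals $\int bf_1(v)f_2(v_*)f_3(v')\,d\mu$.

For a weight $m(\theta)\ge0$ with $\bar m=\int m\,d\omega<\infty$, and $F,G\geq0$, each of
\begin{equation}\label{E:pairs}
\int mF(v)G(v_*)\,d\mu,\quad\int m\cos^2\theta\,F(v)G(v')\,d\mu,\quad\int m\sin^2\theta\,F(v_*)G(v')\,d\mu
\end{equation}
equals $\bar mJ(F,G)$. This is clear for the first. For the second, fix $v$ and put $z=v-v'=(u\cdot\omega)\omega$. The image of $m\cos^2\theta\,|u|^{2-N}du\,d\omega$ under $(u,\omega)\mapsto z$ is rotation invariant. Since $|z|=|u|\cos\theta$, it gives the ball $\{|z|\le\rho\}$ the mass $\bar m|S^{N-1}|\rho^2/2$. It is therefore $\bar m|z|^{2-N}dz$. For the third, fix $v_*$ and use $z=v'-v_*$, for which $|z|=|u|\sin\theta$.

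Put $\ell=1$ if $N=2$, and $\ell=2/3+\varepsilon$ with $\varepsilon>0$ small if $N=3$. Call the permutations $e$ of $(\ell,1+2/N-\ell,0)$ \emph{vertices}. They span a triangle if $N=2$ and a hexagon if $N=3$, namely the part of the plane $\sum e_i=1+2/N$ where $0\le e_i\le1+2/N-\ell$. For small $\varepsilon$ this polygon contains $\xi=(\xi_1,\xi_2,\xi_3)$. Write $\xi=\sum c_ee$ as a convex combination of vertices, and set
\[
\alpha_i=\sum_{e:\,e_i=0}c_e,\qquad m=b\,(\cos\theta)^{-2\alpha_2}(\sin\theta)^{-2\alpha_1}.
\]
Normalize $\|f_i\|_{L^{p_i}_v}=1$ and let $F_i=f_i^{p_i}$. Let $w_e=1$, $\cos^2\theta$ or $\sin^2\theta$ according as $e_3$, $e_2$ or $e_1$ is zero. With zeroth powers read as $1$,
\[
bf_1(v)f_2(v_*)f_3(v')=\prod_e\big(m\,w_e\,F_1(v)^{e_1}F_2(v_*)^{e_2}F_3(v')^{e_3}\big)^{c_e}.
\]
By H\"older's inequality, \eqref{E:pairs} and~\eqref{E:J}, the integral of this product is $\lesssim\bar m$.

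It remains to choose the $c_e$ so that $\bar m<\infty$. We may treat the parts of $b$ on $\theta\geq\pi/4$ and on $\theta<\pi/4$ separately. On the first part it suffices to have $2\alpha_2\le\kappa$. If $\xi_2\le\ell$, use only the vertices with $e_2\in\{0,\ell\}$, which span this portion of the polygon. Then $2\alpha_2=2(1-\xi_2/\ell)\le\kappa$ for small $\varepsilon$, because $\xi_2>(2-\kappa)/N$. If $\xi_2>\ell$, use only those with $e_2\ge\ell$, so that $\alpha_2=0$. On the second part, exchange the indices $1$ and $2$.
\end{proof}

We now integrate along characteristics. For $F,G\ge0$ on $\R^N_x\times\R^N_v$ define
\[
T(F,G)=\int_0^\infty U(-t)Q^+(U(t)F,U(t)G)\,dt,\qquad KG=\int_0^\infty U(-t)\nu(U(t)G)\,dt .
\]
Both operators are increasing in each argument.

\begin{lem}\label{L:main}
Assume~\eqref{D:cutoff}, let $q$ and $a$ satisfy~\eqref{E:q} and~\eqref{E:a}, and put $1/a^*=1/a-1/N$. For non-negative functions,
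\begin{align}
\Big\|\int_0^\infty Q^+(f,g)^\#\,dt\Big\|_N&\lesssim\|f\|_{X^{N,q}}\|g\|_{X^{N,q}},\label{E:gain}\\
\|T(F,G)\|_k+\|T(G,F)\|_k&\lesssim\|F\|_N\|G\|_k\qquad(k=N,a),\label{E:T}\\
\|KG\|_{a^*}&\lesssim\|G\|_a.\label{E:K}
\end{align}
\end{lem}

\begin{proof}
Let three pairs $(a_i,q_i)$ satisfy $\sum1/a_i=1+1/N$ and $\sum1/q_i=1$. By~\eqref{D:X} we have $\sum1/r_i=1$ and $\sum1/p_i=1+2/N$. If the $\xi_i=1/p_i$ are allowed in Proposition~\ref{P:Conv} and $a_3<q_3<\infty$, then H\"older's inequality in $(t,x)$ and Proposition~\ref{P:Str} give, for $\varphi\geq0$,
\begin{align*}
\Big\langle\int_0^\infty Q^+(f_1,f_2)^\#dt,\varphi\Big\rangle&=\int_0^\infty\langle Q^+(f_1,f_2),U(t)\varphi\rangle\,dt\\
&\lesssim\|f_1\|_{X^{a_1,q_1}}\|f_2\|_{X^{a_2,q_2}}\|\varphi\|_{a_3}.
\end{align*}
We use this twice.

First take the pairs $(N,q)$, $(N,q)$, $(N',(q/2)')$. Here $\xi_1=\xi_2=(1+1/q)/N$ and $\xi_3=1-2/(Nq)$, and the requirements follow from~\eqref{E:q}. This proves~\eqref{E:gain}. With Proposition~\ref{P:Str} it also proves~\eqref{E:T} for $k=N$.

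Next choose $q<N+1$ in the range~\eqref{E:q}, and take $(N,q)$, $(a,aq')$, $(a',a'q')$. Now $\xi_2=(1+1/(Nq'))/a$ lies in $(5/6,1)$ if $N=2$ and in $(1/2,5/6)$ if $N=3$. Thus $\xi_2>(N+1)/N^2>(2-\kappa)/N$. Also $\xi_3<\xi_2$, since $a<2$. The first two pairs may be exchanged, so Proposition~\ref{P:Str} gives~\eqref{E:T} for $k=a$.

For~\eqref{E:K} let $\tilde a=(a^*)'$, so that $1/a+1/\tilde a=1+1/N$ and $1<\tilde a\le a<(N+1)/2$. Take $q_1=q_2=2$ if $N=3$, and $q_1=a'/2$, $q_2=\tilde a'/2$ if $N=2$. In both cases $q_1>a$, $q_2>\tilde a$ and $1/q_1+1/q_2=1$. The exponents of $X^{a,q_1}$ and $X^{\tilde a,q_2}$ satisfy $1/r_1+1/r_2=1$, and $p_1,p_2$ are as required in~\eqref{E:J}. Therefore
\[
\langle KG,\varphi\rangle\lesssim\int_0^\infty\!\!\int J(U(t)G,U(t)\varphi)\,dx\,dt
\lesssim\|U(t)G\|_{X^{a,q_1}}\|U(t)\varphi\|_{X^{\tilde a,q_2}}\lesssim\|G\|_a\|\varphi\|_{\tilde a}.\qedhere
\]
\end{proof}

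With these estimates in hand we prove the first two theorems together.

\begin{proof}[Proof of Theorems~\ref{T:1} and~\ref{T:2}]
If $\lambda=0$, put $a=N$ and omit every term carrying the factor $\lambda$. By Lemma~\ref{L:main} and H\"older's inequality there is $C_0$ such that, for $k=N,a$,
\[
\|T(F,G)\|_k,\ \|T(G,F)\|_k\le C_0\|F\|_N\|G\|_k,\qquad\lambda\|F\,KG\|_a\le C_0\|F\|_N\|G\|_a .
\]
Set $R=1/(12C_0)$.

\smallskip
\emph{Step 1: the majorant.} The iteration $M\mapsto|f_0|+T(M,M)$, started at $0$, is increasing and preserves the bounds $\|M\|_k\le2\|f_0\|_k$ for $k=N,a$. By monotone convergence its limit $M=M_{f_0}$ satisfies
\begin{equation}\label{E:M}
M=|f_0|+T(M,M),\qquad\|M\|_N<2R,\qquad\|M\|_a\le2\|f_0\|_a.
\end{equation}

\smallskip
\emph{Step 2: the contraction.} Write $[f]=\sup_{t\ge0}|f^\#(t)|$, a function of $(x,v)$. Let $\mathcal K_{f_0}$ be the set of measurable $f$ such that $f^\#$ is continuous in $t$ for almost every $(x,v)$, $[f]\le M$, and $f\ge0$ in case $f_0\ge0$. It is complete for the distance $\|[f-g]\|_a$. For $f\in\mathcal K_{f_0}$ we have $|f(t)|\le U(t)M$, and hence, almost everywhere,
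\begin{equation}\label{E:integrable}
\int_0^\infty Q^+(|f|,|f|)^\#dt\le T(M,M)<\infty,\qquad\lambda\int_0^\infty\nu(f)^\#dt\le\lambda KM<\infty .
\end{equation}
Put $A_f(s,t)=\lambda\int_s^t\nu(f)^\#\ge0$ and define
\begin{equation}\label{E:Phi}
(\Phi_{f_0}f)^\#(t)=e^{-A_f(0,t)}f_0+\int_0^te^{-A_f(s,t)}Q^+(f,f)^\#(s)\,ds .
\end{equation}
By~\eqref{E:M}, $\Phi_{f_0}$ maps $\mathcal K_{f_0}$ into itself. On each characteristic, \eqref{E:Phi} is the unique solution of the linear equation $y'=Q^+(f,f)^\#-\lambda\nu(f)^\#y$ with $y(0)=f_0$. So the fixed points of $\Phi_{f_0}$ are exactly the mild solutions in $\mathcal K_{f_0}$.

Let $f\in\mathcal K_{f_0}$, $g\in\mathcal K_{g_0}$ and $w=[f-g]$. We have
\[
Q^+(f,f)-Q^+(g,g)=Q^+(f,f-g)+Q^+(f-g,g)
\]
and $|e^{-A_f}-e^{-A_g}|\le\lambda\min(1,Kw)$. In~\eqref{E:Phi} the exponentials multiply terms of total size at most $|f_0|+T(M_{f_0},M_{f_0})=M_{f_0}$. Hence
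\begin{equation}\label{E:diff}
[\Phi_{f_0}f-\Phi_{g_0}g]\le|f_0-g_0|+T(M_{f_0},w)+T(w,M_{g_0})+\lambda M_{f_0}\min(1,Kw).
\end{equation}
Each of the last three terms has $L^a$ norm at most $2RC_0\|w\|_a=\|w\|_a/6$, so
\begin{equation}\label{E:contraction}
\|[\Phi_{f_0}f-\Phi_{g_0}g]\|_a\le\|f_0-g_0\|_a+\tfrac12\|[f-g]\|_a .
\end{equation}
Taking $g_0=f_0$, we obtain a unique mild solution $f$ in $\mathcal K_{f_0}$.

\smallskip
\emph{Step 3: bounds, scattering and dependence on the data.} Since $|f(t)|\le U(t)M$, Proposition~\ref{P:Str} puts $f$ in every $X^{N,q}$. By~\eqref{E:integrable}, $f^\#(t,x,v)$ has a limit $f_+(x,v)$ as $t\to\infty$ for almost every $(x,v)$. As $[f]\le M$, dominated convergence shows that $f^\#$ is continuous from $[0,\infty]$ into $L^N\cap L^a$. Since $U(t)$ is a strongly continuous group of isometries on both spaces, $f$ is continuous in time and scatters in both.

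For two solutions, \eqref{E:contraction} gives $\|w\|_a\le2\|f_0-g_0\|_a$. Moreover $|f(t)-g(t)|\le U(t)w$, so $\|w\|_N$ controls $f-g$ in $L^\infty_tL^N$ and in every $X^{N,q}$. This proves the Lipschitz statements of both theorems. If $\lambda=1$, the $L^N$ norm of~\eqref{E:diff} gives
\[
\tfrac23\|w\|_N\le\|f_0-g_0\|_N+\|M_{f_0}\min(1,Kw)\|_N .
\]
When $g_0\to f_0$ in $L^N\cap L^a$, we have $Kw\to0$ in $L^{a^*}$ by~\eqref{E:K}. The last term then tends to $0$ by dominated convergence, and so does $\|w\|_N$.

\smallskip
\emph{Step 4: uniqueness.} Let $g$ be a mild solution with datum $f_0$, non-negative if $\lambda=1$, which belongs locally in time to $X^{N,q}$ with $q$ as in~\eqref{E:q}. Put
\[
E_\tau=|f_0|+\int_0^\tau Q^+(|g|,|g|)^\#\,dt .
\]
By~\eqref{E:gain}, $E_\tau\in L^N$, and $\|E_\tau\|_N$ is continuous in $\tau$ by dominated convergence. For $t\le\tau$ we have $|g^\#(t)|\le E_\tau$, and therefore $E_\tau\le|f_0|+T(E_\tau,E_\tau)$. Thus $\|E_\tau\|_N\le R+C_0\|E_\tau\|_N^2$, which excludes the value $\|E_\tau\|_N=2R$. Since $\|E_0\|_N<R$, we get $\|E_\tau\|_N<2R$ for all $\tau$.

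Let $D=(E_\tau-M)_+$. From $E_\tau\le M+D$ and~\eqref{E:M} we obtain
\[
D\le T(E_\tau,D)+T(D,M).
\]
So $\|D\|_N\le\|D\|_N/3$, and $D=0$. Hence $[g]\le M$. If $\lambda=1$, this says that $g\in\mathcal K_{f_0}$, and $g=f$ by Step 2. If $\lambda=0$, then \eqref{E:contraction} holds without any sign condition and again gives $g=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
(i) Let $B_L$ be the ball of radius $L$ about $0$ in $\R^N$. Since $f$ is continuous in $L^N$ and $f_0\ne0$, there is $L\ge1$ such that $f$ does not vanish almost everywhere on $\Omega=[0,1]\times B_L\times B_L$. We aim a cloud of fast particles at $B_L$. For $n\geq L$ set
\[
\Gamma_n=\{(y,z):n\le|z|\le2n,\ y+tz\in B_L\text{ for some }t\in[0,1]\},\qquad h_n=\frac{\log n}{n^2}\,\mathbf 1_{\Gamma_n}.
\]
Then $|\Gamma_n|\lesssim n^{N+1}$, so $\|h_n\|_k\lesssim n^{-2+(N+1)/k}\log n$. This tends to $0$ if $k>(N+1)/2$, and in particular if $k=N$. For large $n$, let $f_n$ and $M_n$ be the solution and the majorant with datum $f_0+h_n$.

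Most of the fast particles survive. Indeed, by~\eqref{E:K} and~\eqref{E:M},
\[
\|KM_n\|_{a^*}\lesssim1+\|h_n\|_a\lesssim1+n^{(N+1)/a^*}\,n^{-1+1/N}\log n ,
\]
so the set $Z_n=\{KM_n>1\}$ has measure $o(n^{N+1})$. By~\eqref{E:Phi}, $f_n^\#\ge h_n/e$ outside $Z_n$. A particle of speed at least $n$ spends time at most $2L/n$ in $B_L$, whence
\[
\int_0^1\!\int_{B_L}\big|\{z:|z|\geq n,\ (x-tz,z)\in Z_n\}\big|\,dx\,dt\le\frac{2L}{n}|Z_n|=o(n^N).
\]
Thus, for $(t,x)\in[0,1]\times B_L$ outside a set of measure $o(1)$, we have $f_n(t,x,z)\ge\log n/(en^2)$ on at least half of the shell $n\le|z|\le2n$. For such $(t,x)$ and all $v\in B_L$,
\[
\nu(f_n)(t,x,v)\gtrsim n^{2-N}\cdot n^N\cdot n^{-2}\log n=\log n .
\]
On the other hand, the mild equation gives $\int_0^1(f_n\nu(f_n))^\#dt\le M_n$, so that
\[
\int_\Omega f_n\nu(f_n)\le\int_{B_{2L}\times B_L}M_n\lesssim1 .
\]
It follows that $f_n\to0$ in measure on $\Omega$. Convergence to $f$ in $X^{N,q}$ would imply convergence in $L^1(\Omega)$ and force $f=0$ on $\Omega$. So no subsequence converges to $f$ in $X^{N,q}$.

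The scaling $f\mapsto\rho^2f(t,\rho x,\rho v)$ preserves the equation and the norms of $L^N$ and $X^{N,q}$, and multiplies the $L^a$ norm by $\rho^{2-2N/a}$. Apply it to the pair $f,f_n$ with $\rho=\rho_n\to\infty$ fast enough. As $a<N$, the distance between the data tends to $0$ in $L^N\cap L^a$, while the solutions stay apart in $X^{N,q}$. So the solution map is not uniformly continuous.

(ii) Let $T_1$ be defined like $T$, with the time integral taken over $[0,1]$. For $0<\delta<1$, let $F$, $G$ and $\varphi$ be the indicator functions of
\[
B_\delta\times B_\delta,\qquad\{(y,z):|z|\le1,\ y+tz\in B_{2\delta}\text{ for some }t\in[0,1]\},\qquad B_{5\delta}\times B_{3\delta}.
\]
Then
\[
\|F\|_N\|G\|_N\|\varphi\|_{N'}\lesssim\delta^2\,\delta^{1-1/N}\,\delta^{2N-2}=\delta^{2N+1-1/N}.
\]
Suppose that $0\le t\le1$, $F(x-tv,v)=1$, $|v_*|\le1$ and $\cos\theta\le\delta$. Then $|x|\le2\delta$, $|u|\le2$ and $|v'|\le3\delta$, so $G(x-tv_*,v_*)=\varphi(x-tv',v')=1$. The weak form of $Q^+$ from the proof of Proposition~\ref{P:Conv} now gives
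\[
\langle T_1(F,G),\varphi\rangle\gtrsim\delta^{2N}\int_{\cos\theta\le\delta}b\,d\omega\gtrsim\delta^{2N+1-\beta}.
\]
Since $\beta>1/N$, the operator $T_1$ is unbounded from $L^N\times L^N$ to $L^N$. Given $\varepsilon>0$, choose $F_j,G_j\ge0$ with $L^N$ norms at most $2^{-j}\varepsilon$ and $\|T_1(F_j,G_j)\|_N\ge j$. Put $f_0=\sum_{j\ge1}(F_j+G_j)$, so that $\|f_0\|_N\le2\varepsilon$. A non-negative mild solution satisfies $f(t)\ge U(t)f_0$. Hence $f^\#(1)\ge T_1(f_0,f_0)\ge T_1(F_j,G_j)$ for every $j$, and $f(1)\notin L^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG10} R. Alonso, E. Carneiro and I. M. Gamba, \emph{Convolution inequalities for the Boltzmann collision operator}, Comm. Math. Phys. 298 (2010), 293--322.

\bibitem{Ars11} D. Ars\'enio, \emph{On the global existence of mild solutions to the Boltzmann equation for small data in $L^D$}, Comm. Math. Phys. 302 (2011), 453--476.

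\bibitem{CP96} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 535--540.

\bibitem{CDP21} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{Small data global well-posedness for a Boltzmann equation via bilinear spacetime estimates}, Arch. Ration. Mech. Anal. 240 (2021), 327--381.

\bibitem{CDP22} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{On an $L^2$ critical Boltzmann equation}, arXiv:2207.07820.

\bibitem{CH22} X. Chen and J. Holmer, \emph{Well/ill-posedness bifurcation for the Boltzmann equation with constant collision kernel}, arXiv:2206.11931.

\bibitem{CSZ24} X. Chen, S. Shen and Z. Zhang, \emph{Well/ill-posedness of the Boltzmann equation with soft potential}, Comm. Math. Phys. 405 (2024), Article 283.

\bibitem{CHJS26} C.-Y. Chou, L.-B. He, J.-C. Jiang and D. E. Spector, \emph{Well-posedness and scattering for the cutoff Boltzmann equation with soft potentials in $\R^3$}, arXiv:2612.25976.

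\bibitem{Ham85} K. Hamdache, \emph{Existence in the large and asymptotic behaviour for the Boltzmann equation}, Japan J. Appl. Math. 2 (1985), 1--15.

\bibitem{HJ17} L.-B. He and J.-C. Jiang, \emph{Well-posedness and scattering for the Boltzmann equations: Soft potential with cut-off}, J. Stat. Phys. 168 (2017), 470--481.

\bibitem{HJ23} L.-B. He and J.-C. Jiang, \emph{On the Cauchy problem for the cutoff Boltzmann equation with small initial data}, J. Stat. Phys. 190 (2023); arXiv:2203.10756.

\bibitem{IS84} R. Illner and M. Shinbrot, \emph{The Boltzmann equation: global existence for a rare gas in an infinite vacuum}, Comm. Math. Phys. 95 (1984), 217--226.

\bibitem{KS78} S. Kaniel and M. Shinbrot, \emph{The Boltzmann equation I. Uniqueness and local existence}, Comm. Math. Phys. 58 (1978), 65--84.

\bibitem{KT98} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

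\bibitem{LL01} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Nie26} A. Niesdroy, \emph{Global well-posedness of the Boltzmann equation via bilinear estimates}, arXiv:2607.10143.

\bibitem{Ovc11} E. Y. Ovcharov, \emph{Strichartz estimates for the kinetic transport equation}, SIAM J. Math. Anal. 43 (2011), 1282--1310.

\end{thebibliography}

\end{document}
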